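\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\,{\rm d}}
\newcommand{\Rin}{R_{\rm in}}
\newcommand{\Rout}{R_{\rm out}}
\newcommand{\Tin}{T_{\rm in}}
\newcommand{\Tout}{T_{\rm out}}
\newcommand{\qo}{q^{\rm out}}
\newcommand{\Ai}{{\rm Ai}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\title{Wrinkling in the Lam\'e problem:\\ the next $\Gamma$-limit and the $h^{4/3}$ law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
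We consider the F\"oppl--von K\'arm\'an energy $E_h$ of a radially stretched annulus of thickness $h$. Marziani identified the $\Gamma$-limit $\F_\infty$ of $(E_h-\mathcal E_0)/h$, where $\mathcal E_0$ is the relaxed minimum. We compute the next term of the development by $\Gamma$-convergence and deduce that
\[
\inf E_h=\mathcal E_0+h\min\F_\infty-\kappa h^{4/3}+o(h^{4/3}),\qquad \kappa>0,
\]
with a formula for $\kappa$ in terms of the minimizers of $\F_\infty$. The new term arises because wrinkles enter the tensile region to a depth of order $h^{1/3}$, with an Airy profile. We also prove that all minimizers of $\F_\infty$ are concentrated on one discrete set of frequencies, and that each frequency has a uniquely determined radial profile.
\end{abstract}

\noindent\textbf{Keywords:} Wrinkling, thin elastic sheets, development by $\Gamma$-convergence, boundary layers, duality.

\medskip
\noindent\textbf{MSC (2020):} 49J45, 74K20, 74G65, 34L15.

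\section{Introduction}

A thin sheet bears tension but almost no compression: where the loads would shorten it, it wrinkles. The Lam\'e problem, in which an annulus is pulled radially at both edges, is a basic example where the wrinkles end inside the sheet \cite{DSVAC}. It is therefore a natural place to ask how wrinkles end and what this costs.

Let $\Omega:=\{\Rin<|X|<\Rout\}\subset\R^2$, with $\Rin>0$. For an in-plane displacement $u\in W^{1,2}(\Omega;\R^2)$ and an out-of-plane displacement $\xi\in W^{2,2}(\Omega)$, set
\begin{equation}\label{energy}
\begin{split}
E_h(u,\xi):={}&\frac12\int_\Omega\Big(|e(u)+\tfrac12\nabla\xi\otimes\nabla\xi|^2+h^2|\nabla^2\xi|^2\Big)\\
&+\Tin\int_{|X|=\Rin}u_r-\Tout\int_{|X|=\Rout}u_r .
\end{split}
\end{equation}
Here $e(u)$ is the symmetric gradient and $u_r$ is the radial component of $u$. As in \cite{Ma}, the loads are positive and satisfy
\begin{equation}\label{hyp}
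\Tin\Rin<\Tout\Rout,\qquad \frac{\Tin}{\Tout}>\frac{2\Rout^2}{\Rin^2+\Rout^2}.
\end{equation}
The relaxed problem then predicts wrinkles inside a circle $r=R_0$ and biaxial tension outside it. We denote its minimum by $\mathcal E_0$.

Bella and Kohn showed that the energy in excess of $\mathcal E_0$ is of order $h$; see \cite{BK} for nonlinear models and the account in \cite{Ma} for \eqref{energy}. For a rectangular model of the transition region, Bella \cite{Be} proved that the prefactor of $h$ has a limit. Bella and Marziani \cite{BM} obtained the corresponding $\Gamma$-limit, and left the finer study of its minimizers for later. For the annulus, Marziani \cite{Ma} proved that
\[
\F_h:=\frac{E_h-\mathcal E_0}{h}
\]
$\Gamma$-converges to a convex functional $\F_\infty$, defined on measures which distribute the excess arclength over radii and frequencies. This gives
\[
\inf E_h=\mathcal E_0+\sigma h+o(h),\qquad\sigma:=\min\F_\infty,
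\]
without a rate.

We determine the exact rate and its constant. Theorem \ref{thm:main} identifies the $\Gamma$-limit of
\begin{equation}\label{defG}
\G_h:=\frac{\F_h-\sigma}{h^{1/3}}=\frac{E_h-\mathcal E_0-\sigma h}{h^{4/3}},
\end{equation}
that is, the next term of the development in the sense of Anzellotti and Baldo \cite{AB}. The limit is finite only on the minimizers of $\F_\infty$, where it is an explicit negative linear functional $-\K$. Consequently
\[
\inf E_h=\mathcal E_0+\sigma h-\kappa h^{4/3}+o(h^{4/3}),\qquad\kappa:=\max_{\operatorname{argmin}\F_\infty}\K\in(0,\infty).
\]
No assumption beyond \eqref{hyp} is needed.

The correction is negative because $\F_\infty$ forces the amplitude to vanish at $R_0$, whereas a sheet of positive thickness gains energy by letting its wrinkles overshoot. Corollary \ref{cor:airy} gives the profile of this overshoot. A boundary layer at the wrinkle tips was proposed formally, for a single wave number, in \cite{DSC}. Airy functions also occur in the analysis of the onset of wrinkling, for instance in \cite{CB}. Here the layer is derived without an ansatz and in the presence of infinitely many frequencies.

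Our second result, Theorem \ref{thm:min}, describes the minimizers of $\F_\infty$. The admissible frequencies become dense as $h\to0$, but the optimal measures turn out to be purely atomic in the frequency. The reason is that every frequency in use is a zero of an entire function determined by the Lagrange multiplier of the arclength constraint. We do not prove that the weights of the atoms are unique, and the main theorem does not require this. We also give no rate for the remainder $o(h^{4/3})$.

Both energy bounds rest on this multiplier. In the lower bound it decouples the Fourier modes. In the upper bound it converts the energy gain into a boundary term. The main difficulty of the construction is that nearby frequencies produce beats, which are costly in membrane energy. Merging frequencies at relative distance $h^{1/6}$ makes the beats and the merging error both of the critical size $h^{1/3}$ in $\F_h$. The discreteness of the frequencies then makes both negligible.

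Several ingredients come from earlier work. The squared Fourier coefficients and the measure framework are from \cite{BM,Ma}. The study of the Fourier coefficients through their ODEs and logarithmic derivatives, including the decay of high frequencies, goes back to \cite{Be} for the rectangular model with a fixed period. Our in-plane displacement is a variant of those in \cite{Be,Ma}. We also use the standard IMS localization formula and Agmon's weighted estimates. The proofs do not rely on the $\Gamma$-convergence theorem of \cite{Ma}.

Section \ref{sec:prel} recalls the relaxed solution and writes the energy in Fourier variables. The results are stated in Section \ref{sec:main}. Sections \ref{sec:low} and \ref{sec:up} contain the lower and the upper bound. The minimizers of $\F_\infty$ are studied in Section \ref{sec:min}, which is independent of Sections \ref{sec:low} and \ref{sec:up}.

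\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
We write $a\lesssim b$ if $a\le Cb$, and $a\asymp b$ if $a\lesssim b\lesssim a$. The constants $c,C>0$ may change from line to line. They depend only on the radii, the loads and, where one is assumed, a bound on the energy. For a measure $\lambda$ we write $\lambda(f):=\int f\di\lambda$. A barred integral without limits is the average over the polar angle $\theta$. Throughout,
\[
\eps:=\sqrt h .
\]

\subsection{The relaxed problem}
Let $\alpha:=\Tin\Rin$. By \eqref{hyp} there is exactly one $R_0\in(\Rin,\Rout)$ with $\frac\alpha2(R_0^{-1}+R_0\Rout^{-2})=\Tout$. The relaxed radial displacement is
\[
u^\star(r)=\alpha\log\frac r{R_0}\quad(r\le R_0),\qquad
u^\star(r)=\frac\alpha2\Big(\frac r{R_0}-\frac{R_0}r\Big)\quad(r\ge R_0).
\]
With $p:=r\partial_ru^\star$ we have $\partial_rp=u^\star_+/r$. Hence the stress
\[
\Sigma:=\frac pr\,e_r\otimes e_r+\frac{u_+^\star}r\,e_\theta\otimes e_\theta
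\]
is divergence free. It also balances the loads, so the boundary terms in \eqref{energy} equal $-\int_\Omega\Sigma:e(u)$, and $\mathcal E_0=-\frac12\int_\Omega|\Sigma|^2$. Completing the square gives
\begin{equation}\label{excess}
\begin{gathered}
E_h-\mathcal E_0=\frac12\int_\Omega\big(|G|^2+\Sigma\nabla\xi\cdot\nabla\xi+h^2|\nabla^2\xi|^2\big),\\
G:=e(u)+\tfrac12\nabla\xi\otimes\nabla\xi-\Sigma .
\end{gathered}
\end{equation}

We regard radial functions as functions of
\[
x:=R_0-r\in I:=(-\ell',\ell),\qquad\ell:=R_0-\Rin,\quad\ell':=\Rout-R_0 .
\]
A dot, or $\partial$ without a subscript, denotes the $x$-derivative. Set
\[
\rho:=2r(-u^\star)_+,\qquad\gamma:=(\alpha r^3)^{-1/2},\qquad W:=\frac{u^\star_+}{\alpha r^2}.
\]
The function $\gamma$ is smooth, positive and increasing in $x$. Moreover,
\begin{align}
&p=\alpha,\quad\rho\asymp x,\quad\ddot\rho=-2\alpha/r&&\text{for }x>0,\label{in}\\
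&1\le p/\alpha\le1+Cx^2,\quad W\asymp|x|,\quad W=R_0^{-3}|x|(1+O(|x|))&&\text{for }x<0.\label{out}
\end{align}

\subsection{Scaling of the energy and heuristics}
Expand
\[
\xi=\xi_0+\sqrt2\sum_{n\ge1}\frac{b_n\sin n\theta+b_{-n}\cos n\theta}n,\qquad
B:=\fint(\partial_\theta\xi)^2=\sum_{n\ne0}b_n^2 .
\]
The rescaled frequency of the $n$-th mode is $k=n\eps$, and we mostly work with $t=k^2$. For $t>0$ define the quadratic forms
\[
\begin{gathered}
q_t(b):=\int_0^\ell\Big(\frac{\dot b^2}t+t\gamma^2b^2\Big)\di x,\\
\qo_t(b):=\int_{-\ell'}^0\Big(\frac p\alpha\frac{\dot b^2}t+t\gamma^2b^2+\frac Whb^2\Big)\di x .
\end{gathered}
\]
The associated bilinear forms are written with two arguments. Let $\HH:=\{\phi\in H^1(0,\ell):\phi(0)=0\}$; its elements are extended by zero to $I$. We shall use
\begin{equation}\label{elem}
\int_0^\ell\gamma|\partial(b^2)|\le q_t(b),\qquad
q_t\Big(\big(\textstyle\sum_ib_i^2\big)^{1/2}\Big)\le\sum_iq_t(b_i).
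\end{equation}
The second inequality also holds for $\qo_t$. By \eqref{excess} and Plancherel's identity,
\begin{equation}\label{fourier}
\frac{\F_h}{\pi\alpha}=\sum_{n\ne0}(q_{hn^2}+\qo_{hn^2})(b_n)
+\frac1{\alpha h}\int_I\Big(p\,\dot\xi_0^2+r\fint|G|^2\Big)\di x+\mathcal B,
\end{equation}
where $\mathcal B:=\frac h\alpha\int_Ir\fint\big(|\nabla^2\xi|^2-r^{-4}(\partial_{\theta\theta}\xi)^2\big)\di x$. In polar coordinates,
\[
|\nabla^2\xi|^2=(\partial_{rr}\xi)^2+2\big(\partial_r(r^{-1}\partial_\theta\xi)\big)^2+\big(r^{-2}\partial_{\theta\theta}\xi+r^{-1}\partial_r\xi\big)^2 .
\]
Therefore
\begin{equation}\label{bend}
\begin{gathered}
\mathcal B\ge-Ch\sum_{n\ne0}\int_I|b_n\dot b_n|\ge-Ch\sum_{n\ne0}(q_{hn^2}+\qo_{hn^2})(b_n),\\
\mathcal B\lesssim h\sum_{n\ne0}\int_I\Big(\frac{\ddot b_n^2}{n^2}+\dot b_n^2+b_n^2\Big)\qquad\text{if }\xi_0=0.
\end{gathered}
\end{equation}
The polar form of the bending energy used in \cite{Ma} omits the first-order derivatives. It also satisfies \eqref{bend}, so our results hold for either form.

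On the scale $x=-h^{1/3}y$, the form $\qo_t$ leads to the problem
\begin{equation}\label{Theta}
\Theta_t:=\min_{f(0)=1}\int_0^\infty\Big(\frac{f'^2}t+\frac{yf^2}{R_0^3}\Big)\di y .
\end{equation}
Its solution is $f_t(y)=\Ai(t^{1/3}y/R_0)/\Ai(0)$, and
\[
\Theta_t=-\frac{f_t'(0)}t=\frac1{c_\Ai R_0t^{2/3}},\qquad
c_\Ai:=\frac{\Ai(0)}{|\Ai'(0)|}=\frac{\Gamma(1/3)}{3^{1/3}\Gamma(2/3)} .
\]

The exponent $1/3$ can now be guessed. Take an optimal mode which vanishes at $x=0$ with slope one, and raise its value there to $\beta$. To first order this saves $2\beta/t$ in the region $x>0$. It costs $h^{-1/3}\Theta_t\beta^2$ in the region $x<0$. The best value of $\beta$ is
\begin{equation}\label{st}
s_t:=\frac{h^{1/3}}{t\Theta_t}=c_\Ai R_0\Big(\frac ht\Big)^{1/3},
\end{equation}
and the net gain is $s_t/t=c_\Ai R_0h^{1/3}t^{-4/3}$.

\section{Passage to measures and main results}\label{sec:main}

We use the framework of \cite{Ma}, written in the variable $x$. To $\xi$ we associate the measure
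\[
\mu^h(\xi):=\sum_{n\ne0}b_n^2\,\mathcal L^1\times\delta_{n\eps}\qquad\text{on }I\times\R .
\]
We say that $(u^h,\xi^h)$ \emph{converges to} $\mu$ if $\mu^h(\xi^h)$ and its distributional $x$-derivative converge weakly-$*$ to $\mu$ and $\mu_{,x}$.

Let $\M_\infty$ be the class of nonnegative measures $\mu$ on $I\times\R$ whose first marginal is $\rho\di x$, and for which $\mu_{,x}$ is a finite measure with $\mu_{,x}\ll\mu$. On this class
\[
\F_\infty(\mu):=\pi\alpha\int\Big[\frac1{4k^2}\Big(\frac{\di\mu_{,x}}{\di\mu}\Big)^2+k^2\gamma^2\Big]\di\mu .
\]
At $k=0$ we use the conventions $0/0=0$ and $a/0=\infty$ for $a>0$.

\begin{theorem}[Minimizers of $\F_\infty$]\label{thm:min}
The functional $\F_\infty$ attains a finite minimum $\sigma$. There are a set $\T=\{t_1<t_2<\dots\}\subset(0,\infty)$ with
\[
\sum_j\frac1{t_j}<\infty,\qquad\sup_j\frac{t_{j+1}}{t_j}<\infty,
\]
and functions $\phi_t\in\HH\cap W^{2,\infty}(0,\ell)$ for $t\in\T$, positive on $(0,\ell]$ and with $\dot\phi_t(0)=1$, such that the following holds. A measure $\mu\in\M_\infty$ is a minimizer if and only if
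\begin{equation}\label{atomic}
\mu=\sum_{t\in\T}\phi_t^2\,\mathcal L^1\times\big(m_t^+\delta_{\sqrt t}+m_t^-\delta_{-\sqrt t}\big),\qquad m_t^\pm\ge0 .
\end{equation}
In this case the weights $m_t:=m_t^++m_t^-$ satisfy $\sum_tm_t\phi_t^2=\rho$ on $[0,\ell]$ and
\begin{equation}\label{weights}
\sum_{t\le T}m_t\le CT\qquad\text{for all }T>0 .
\end{equation}
\end{theorem}

For a minimizer $\mu$ we define
\begin{equation}\label{defK}
\K(\mu):=\pi\alpha\sum_{t\in\T}\frac{m_t}{t^2\Theta_t}
=\pi\,\Tin\Rin R_0\,\frac{\Gamma(1/3)}{3^{1/3}\Gamma(2/3)}\sum_{t\in\T}\frac{m_t}{t^{4/3}} .
\end{equation}
This quantity is positive. By \eqref{weights} it is bounded independently of $\mu$.

\begin{theorem}\label{thm:main}
Assume \eqref{hyp}, and let $\G_h$ be as in \eqref{defG}.
\begin{itemize}
\item[$a)$] $($Compactness$)$. If $h\to0$ and $\sup_h\G_h(u^h,\xi^h)<\infty$, then a subsequence of $(u^h,\xi^h)$ converges to a minimizer of $\F_\infty$.
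\item[$b)$] $(\Gamma$-convergence$)$. As $h\to0$, the functionals $\G_h$ $\Gamma$-converge to
\[
\G_\infty(\mu):=\begin{cases}-\K(\mu)&\text{if $\mu$ minimizes }\F_\infty,\\+\infty&\text{otherwise.}\end{cases}
\]
\item[$c)$] $($Minimal energy$)$. The functional $\K$ attains its maximum $\kappa\in(0,\infty)$ over the minimizers of $\F_\infty$, and
\[
\inf E_h=\mathcal E_0+\sigma h-\kappa h^{4/3}+o(h^{4/3}).
\]
If $E_h(u^h,\xi^h)\le\inf E_h+o(h^{4/3})$, then every limit point $\mu$ of $(u^h,\xi^h)$ minimizes $\F_\infty$ and satisfies $\K(\mu)=\kappa$.
\end{itemize}
\end{theorem}

Parts $a)$ and $b)$ follow from Propositions \ref{prop:comp}, \ref{prop:low} and \ref{prop:up}. Part $c)$ then follows from the convergence of minima under $\Gamma$-convergence with compactness. The next statement applies in particular to convergent sequences of almost minimizers as in $c)$.

\begin{cor}[Profile of the wrinkle tips]\label{cor:airy}
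Let $(u^h,\xi^h)$ converge to a minimizer $\mu$, with $\G_h(u^h,\xi^h)\to-\K(\mu)$. Let $t\in\T$, and let $J\subset(0,\infty)$ be a compact interval which has $t$ in its interior and contains no other point of $\T$. Then for every $z\ge0$,
\[
h^{-2/3}\sum_{hn^2\in J}b_n^2\Big|_{r=R_0+h^{1/3}z}\ \longrightarrow\
m_t\,\frac{R_0^2}{t^{2/3}}\,\frac{\Ai(t^{1/3}z/R_0)^2}{\Ai'(0)^2}.
\]
\end{cor}

The proofs use the following properties of the multiplier and of the profiles. They are established in Section \ref{sec:min}, together with Theorem \ref{thm:min}.

\begin{prop}\label{prop:mult}
There is a signed measure $\lambda=\lambda^\circ\di x+\Lambda\delta_\ell$ on $(0,\ell]$, with $\lambda^\circ\asymp1/x$ and $\Lambda\in\R$, such that
\begin{equation}\label{dual}
\sigma=\pi\alpha\lambda(\rho),\qquad\lambda(\phi^2)\le q_t(\phi)\quad\text{for all }t>0,\ \phi\in\HH .
\end{equation}
For $t\in\T$ and $\psi\in H^1(0,\ell)$ one has
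\begin{equation}\label{weak}
q_t(\phi_t,\psi)=\lambda(\phi_t\psi)-\frac{\psi(0)}t,\qquad
\int_0^\ell\frac{\dot\phi_t^2}t=\int_0^\ell t\gamma^2\phi_t^2 .
\end{equation}
There is $c_1\in(0,\ell t_1)$ such that, for all $t\in\T$, $\phi_t\ge x/2$ on $[0,c_1/t]$ and
\begin{equation}\label{decay}
\phi_t\lesssim xe^{-ctx},\qquad|\dot\phi_t|\lesssim\Big(t+\frac1x\Big)\phi_t,\qquad
|\ddot\phi_t|\lesssim t\Big(t+\frac1x\Big)\phi_t .
\end{equation}
\end{prop}

We end this section with two standard facts on $\F_\infty$; compare \cite{BM,Ma}.

\begin{lemma}\label{lem:basic}
$(i)$ Let $\mu^j=\sum_k(b_k^j)^2\mathcal L^1\times\delta_k$ be countable sums over $k\ne0$, with $b_k^j\in H^1(I)$. Suppose that $\sum_k(b^j_k)^2\to\rho$ in $L^1(I)$ and that
\[
e_j:=\sum_k\int_I\big(k^{-2}(\dot b_k^j)^2+k^2\gamma^2(b_k^j)^2\big)
\]
is bounded. Then a subsequence of $(\mu^j,\mu^j_{,x})$ converges weakly-$*$ to $(\mu,\mu_{,x})$, where $\mu\in\M_\infty$ and $\F_\infty(\mu)\le\pi\alpha\liminf e_j$.

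$(ii)$ If $\F_\infty(\mu)<\infty$, then $\mu=b_k(x)^2\di x\di\nu(k)$ with $\nu(\{0\})=0$ and $b_k\in\HH$. Moreover $\F_\infty(\mu)=\pi\alpha\int q_{k^2}(b_k)\di\nu$, and $\int b_k^2\di\nu=\rho$ everywhere on $[0,\ell]$.
\end{lemma}

\begin{proof}
$(i)$ Both $\int k^2\di\mu^j$ and the total variation of $\mu^j_{,x}$ are at most $Ce_j$. This gives compactness, and no mass escapes to $|k|=\infty$. Thus the limit has marginal $\rho\di x$. By the Benamou--Brenier duality formula \cite[Proposition 5.18]{Sa},
\[
\sup_{\zeta\in C_c(I\times\R)}\Big\{\int\zeta\di\mu_{,x}-\int k^2\zeta^2\di\mu\Big\}
=\int\frac1{4k^2}\Big(\frac{\di\mu_{,x}}{\di\mu}\Big)^2\di\mu
\]
if $\mu_{,x}\ll\mu$, and the supremum is infinite otherwise. The supremum is lower semicontinuous, which proves the remaining claims.

$(ii)$ Disintegrate $\mu=\mu_k\otimes\nu$ over its second marginal, and let $v:=\di\mu_{,x}/\di\mu$. Testing with products shows that $\partial\mu_k=v(\cdot,k)\mu_k$ for $\nu$-a.e.\ $k$. Hence $\mu_k$ has a density $b_k^2\in W^{1,1}(I)$, with $b_k\ge0$ and $\dot b_k=vb_k/2\in L^2(I)$. Since $b_k=0$ for $x<0$, we have $b_k\in\HH$. An atom of $\nu$ at $k=0$ would have a constant density, hence zero density. Finally, $\int b_k^2\di\nu$ is continuous in $x$, because $\sup b_k^2\lesssim q_{k^2}(b_k)$ by \eqref{elem}.
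\end{proof}

\section{Compactness and lower bound}\label{sec:low}

\begin{prop}[Compactness]\label{prop:comp}
Let $h\to0$ and $\F_h(u^h,\xi^h)\le C$. Then a subsequence converges to some $\mu\in\M_\infty$ with $\F_\infty(\mu)\le\liminf\F_h(u^h,\xi^h)$. Moreover $Z:=\fint G_{\theta\theta}$ satisfies
\begin{equation}\label{apriori}
|B-\rho|\lesssim|Z|+\eps,\qquad
\frac{\F_h}{\pi\alpha}\ge\sum_{n\ne0}(q_{hn^2}+\qo_{hn^2})(b_n)+\frac ch\|Z\|_{L^2}^2-Ch .
\end{equation}
\end{prop}

\begin{proof}
The second inequality follows from \eqref{fourier}, \eqref{bend} and Jensen's inequality. The same formulas give
\[
\int_I\fint\big(|G|^2+(\partial_r\xi)^2\big)\di x+\int_{-\ell'}^{-\ell'/2}B\di x\lesssim h .
\]
For $V:=\fint u_r-u^\star$ we have
\[
Z=\frac Vr+\frac{B-\rho}{2r^2},\qquad\partial_rV=\fint G_{rr}-\frac12\fint(\partial_r\xi)^2 .
\]
Hence $\|V\|_{L^1(-\ell',-\ell'/2)}+\|\dot V\|_{L^1(I)}\lesssim\eps$, and so $\|V\|_\infty\lesssim\eps$. This proves the first inequality in \eqref{apriori}. In particular $B\to\rho$ in $L^2(I)$, and Lemma \ref{lem:basic}$(i)$ applies.
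\end{proof}

We next estimate a single mode. Let $\lambda_\eps$ be the restriction of $\lambda$ to $(\eps,\ell]$, and set
\[
Q_t(b):=q_t(b)-\lambda_\eps(b^2),\qquad N_y(b):=\int_0^y\frac{b^2}{(x+\eps)^{5/3}}\di x .
\]
By \eqref{dual} and the positivity of $\lambda^\circ$, we have $Q_t\ge0$ on $\HH$.

\begin{lemma}\label{lem:mode}
Fix $t_->0$ sufficiently small. Let $\eta\in(0,1)$, let $y_0>0$ be small, and put $T:=1/(\gamma(\ell)y_0)$. If $h$ is small enough, then for all $t\ge h$ and $b\in H^1(I)$,
\begin{equation}\label{mode}
Q_t(b)+\qo_t(b)\ge-h^{1/3}\Big[(1+\eta)\frac{\mathbf 1_{[t_-,T]}(t)}{t^2\Theta_t}\fint_{y_0/2}^{y_0}\frac{b(y)^2}{y^2}\di y+C_\eta N_{y_0}(b)\Big].
\end{equation}
The constant $C_\eta$ does not depend on $y_0$.
\end{lemma}

\begin{proof}
Write $\beta:=b(0)$.

\medskip\noindent\emph{Step 1: the outer region.} Rescale the interval $(-\ell'(h/t)^{1/3},0)\subset I$ to $(0,\ell')$ and use \eqref{out}. This gives
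\begin{equation}\label{outer1}
\qo_t(b)\ge c\,h^{-1/3}t^{-2/3}\beta^2\qquad\text{for all }t\ge h .
\end{equation}
Moreover, uniformly for $t$ in compact subsets of $(0,\infty)$,
\begin{equation}\label{outer2}
\qo_t(b)\ge(1-o(1))\,h^{-1/3}\Theta_t\,\beta^2 .
\end{equation}
Indeed, by \eqref{out}, $h^{1/3}\qo_t(b)$ is at least $1-CYh^{1/3}$ times the integral in \eqref{Theta}, taken over $(0,Y)$ with $f(y)=b(-h^{1/3}y)$. As $Y\to\infty$, the minima of these truncated problems increase to $\Theta_t$ by weak compactness. The convergence is locally uniform in $t$ by Dini's theorem.

\medskip\noindent\emph{Step 2: the range $t\le t_-$.} From $b^2\le2\beta^2+2x\int_0^\ell\dot b^2$ we get
\[
\lambda_\eps(b^2)\le C\beta^2|\log h|+C\int_0^\ell\dot b^2 .
\]
If $t_-$ and $h$ are small, \eqref{outer1} gives $Q_t(b)+\qo_t(b)\ge0$.

\medskip\noindent\emph{Step 3: the range $t_-\le t\le1/\eps$.} Let $0<y\le y_0$ satisfy $ty\gamma(\ell)\le1$, and put $\chi:=(1-x/y)_+$. Then $Q_t(\chi)\le2/(ty)$. Also $t\gamma^2\lesssim1/(x+\eps)$ on $(0,y)$, so that
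\[
\Big|Q_t(b,\chi)-\frac\beta{ty}\Big|\le A:=\frac{|b(y)|}{ty}+C\int_0^y\frac{|b|}{x+\eps}\di x .
\]
Since $b-\beta\chi\in\HH$, we have $Q_t(b-\beta\chi)\ge0$. Therefore
\[
Q_t(b)\ge2\beta Q_t(b,\chi)-\beta^2Q_t(\chi)\ge-2|\beta|A .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
t^{2/3}\Big(\int_0^y\frac{|b|}{x+\eps}\di x\Big)^2\lesssim(ty)^{2/3}N_y(b)\lesssim N_{y_0}(b).
\end{equation}

If $t\le T$, then \eqref{outer2} gives $Q_t(b)+\qo_t(b)\ge-(1+o(1))h^{1/3}A^2/\Theta_t$. We apply Young's inequality and \eqref{CS}, and average over $y\in(y_0/2,y_0)$. This yields \eqref{mode}.

If $t>T$, then \eqref{outer1} and \eqref{CS} give
\[
Q_t(b)+\qo_t(b)\ge-Ch^{1/3}\big(t^{-4/3}y^{-2}b(y)^2+N_{y_0}(b)\big).
\]
We average over the range $\frac12\le ty\gamma(\ell)\le1$. There $y+\eps\asymp1/t$, so the first term in the bracket also contributes at most $CN_{y_0}(b)$.

\medskip\noindent\emph{Step 4: the range $t>1/\eps$.} Let $\zeta_1$ and $\zeta_2$ be the sine and the cosine of $\frac\pi2\min\{1,x/\eps\}$. Then
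\[
q_t(b)=q_t(\zeta_1b)+q_t(\zeta_2b)-\frac{\pi^2}{4t\eps^2}\int_0^\eps b^2 .
\]
Since $\lambda_\eps(b^2)=\lambda_\eps((\zeta_1b)^2)\le q_t(\zeta_1b)$, we obtain
\[
Q_t(b)\ge-\frac C\eps\int_0^\eps b^2\ge-Ch^{1/3}N_{y_0}(b).\qedhere
\]
\end{proof}

\begin{prop}[Lower bound]\label{prop:low}
If $(u^h,\xi^h)$ converges to $\mu$, then $\liminf\G_h(u^h,\xi^h)\ge\G_\infty(\mu)$.
\end{prop}

\begin{proof}
We may assume that $\G_h(u^h,\xi^h)$ is bounded above. By Proposition \ref{prop:comp}, $\mu$ is then a minimizer. Put
\[
\mathcal R:=\eps|\log h|+\eps^{-1/2}\|Z\|_{L^2}.
\]
By Young's inequality, for every fixed $C'$ we have
\begin{equation}\label{absorb}
\frac ch\|Z\|_{L^2}^2-C'\mathcal R\ge-C''\eps|\log h|=o(h^{1/3}).
\end{equation}

\noindent\emph{Step 1: use of the multiplier.} By \eqref{apriori},
\[
\int_0^\ell\frac{|B-\rho|}{x+\eps}\di x+\fint_{(1-\eps)\ell}^\ell|B-\rho|\di x\lesssim\mathcal R .
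\]
To handle the atom of $\lambda$, choose $a\in(0,\eps)$ with $|B-\rho|((1-a)\ell)\lesssim\mathcal R$. Define $\hat b_n(x):=b_n((1-a)x)$ for $x\ge0$, and $\hat b_n:=b_n$ for $x<0$. Then $q_t(\hat b_n)\le(1+C\eps)q_t(b_n)$ for every $t$. The sum $\hat B:=\sum\hat b_n^2$ satisfies
\begin{equation}\label{hatB}
\int_0^\ell\frac{|\hat B-\rho|}{x+\eps}\di x+|\hat B(\ell)-\rho(\ell)|\lesssim\mathcal R .
\end{equation}
Consequently $\lambda_\eps(\hat B)\ge\lambda(\rho)-C\mathcal R$. Together with \eqref{dual} and \eqref{apriori}, this gives
\[
\frac{\F_h-\sigma}{\pi\alpha}\ge\sum_{n\ne0}(Q_{hn^2}+\qo_{hn^2})(\hat b_n)+\frac ch\|Z\|_{L^2}^2-C\mathcal R .
\]

\noindent\emph{Step 2: summation over the modes.} We apply Lemma \ref{lem:mode} to each $\hat b_n$. Since $h^{1/3}(x+\eps)^{-5/3}\le(x+\eps)^{-1}$, estimate \eqref{hatB} implies
\[
h^{1/3}\sum_nN_{y_0}(\hat b_n)\lesssim h^{1/3}y_0^{1/3}+\mathcal R .
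\]
The measures associated with $(\hat b_n)$ still converge to $\mu$. The sum of the first terms in \eqref{mode} is the integral, against these measures, of a nonnegative upper semicontinuous function with compact support. Using \eqref{absorb} and \eqref{atomic}, we conclude that
\[
\liminf_{h\to0}\frac{\G_h}{\pi\alpha}\ge-(1+\eta)\sum_{t\in\T}\frac{m_t}{t^2\Theta_t}\fint_{y_0/2}^{y_0}\frac{\phi_t(y)^2}{y^2}\di y-C_\eta y_0^{1/3}.
\]
The quotients $\phi_t(y)/y$ are uniformly bounded, and each tends to $1$ as $y\to0$. We let $y_0\to0$, using dominated convergence, and then $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:airy}]
Let $X_h$ be the left-hand side in the statement, and let $\omega\in\R$ be small. For $\tau\in J$, add $\omega h^{-1/3}b(-h^{1/3}z)^2$ to $\qo_\tau(b)$. This adds $\pi\alpha\omega X_h$ to $\G_h$.

Let $\Theta_\tau(\omega)$ be the minimum in \eqref{Theta} after adding $\omega f(z)^2$ to the functional. Point evaluation is continuous in the energy norm. Hence this problem is coercive for small $|\omega|$, and
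\[
\Theta_\tau(\omega)=\Theta_\tau+\omega f_\tau(z)^2+O(\omega^2).
\]
The proof of \eqref{outer2} applies for $\tau\in J$, with $\Theta_\tau(\omega)$ in place of $\Theta_\tau$. Choose $t_-$ and $y_0$ so that $J\subset[t_-,T]$, and repeat the proof of Proposition \ref{prop:low}. Subtracting $\lim\G_h=-\K(\mu)$, we get
\[
\liminf_{h\to0}\omega X_h\ge\frac{m_t}{t^2}\Big(\frac1{\Theta_t}-\frac1{\Theta_t(\omega)}\Big)
=\omega\,m_t\frac{f_t(z)^2}{t^2\Theta_t^2}+O(\omega^2).
\]
Divide by $\omega$ and let $\omega\to0$ from either side.
\end{proof}

\section{Upper bound}\label{sec:up}

\begin{prop}[Upper bound]\label{prop:up}
For every minimizer $\mu$ of $\F_\infty$ there are displacements $(u^h,\xi^h)$ converging to $\mu$ with $\limsup\G_h(u^h,\xi^h)\le-\K(\mu)$.
\end{prop}

\noindent\textbf{Description of the proof strategy.}
We keep the modes with $t\le1/\eps$ and attach an Airy tail to each of them. We restore the arclength constraint outside a layer of width of order $\eps$. We then merge nearby frequencies and round them to integer wave numbers. Finally we choose the in-plane displacement so that the shear vanishes.

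\begin{proof}
Let $\mu$ be as in \eqref{atomic}. Unless indicated otherwise, sums over $t$ run over the finite set $\T_h:=\{t\in\T:m_t>0,\ t\le1/\eps\}$. On this set,
\[
\eps\lesssim s_t\lesssim\min\{h^{1/3},1/t\}.
\]
Dyadic summation of \eqref{weights} gives
\begin{equation}\label{sums}
\sum m_ts_t^a\lesssim\eps^{a-1}\quad\text{for }a\in\{0,1,2,\tfrac52\},\qquad\sum\frac{m_t}t\lesssim|\log h| .
\end{equation}

\noindent\emph{Step 1: the radial profiles.} Fix a smooth $\chi\colon[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,c_1/2]$ and $\chi=0$ on $[c_1,\infty)$. Define
\[
\tilde b_t(x):=\begin{cases}\phi_t(x)+s_t\chi(tx)&\text{if }x\ge0,\\ s_tf_t(h^{-1/3}|x|)&\text{if }x<0.\end{cases}
\]
By \eqref{st}, both one-sided derivatives at $0$ equal $1$. Thus $\tilde b_t\in W^{2,\infty}(I)$.

Put $\rho_h:=\sum m_t\phi_t^2$ and $D:=\sum m_t\tilde b_t^2-\rho$. By \eqref{decay} we have $|\partial^j\phi_t|\lesssim x^{1-j}e^{-ctx}$ for $j\le2$. Hence, for $x\ge\eps$ and $j\le2$, \eqref{weights} gives
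\begin{align*}
|\partial^j(\rho-\rho_h)|&\lesssim x^{2-j}\sum_{t\in\T,\,t>1/\eps}m_te^{-ctx}\lesssim x^{1-j}e^{-cx/\eps},\\
\Big|\partial^j\sum m_t(\tilde b_t^2-\phi_t^2)\Big|&\lesssim x^{-j}\sum_{t\le c_1/x}m_t(xs_t+s_t^2)\lesssim x^{1-j}(\eps/x)^{2/3}.
\end{align*}
We can therefore fix $K\ge1$, independent of $h$, such that $\rho_h\ge\rho/2$ and $|D|\le\rho_h/2$ on $[K\eps,\ell]$. Let $\zeta\colon\R\to[0,1]$ be smooth, with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$. Set
\[
g:=\zeta\Big(\frac x{K\eps}\Big)\frac D{\rho_h},\qquad b_t:=\big(\tilde b_t^2-g\phi_t^2\big)^{1/2}.
\]
Then $g=0$ for $x\le K\eps$, $|g|\le\frac12$, and $b_t\asymp\tilde b_t$. Moreover
\begin{equation}\label{g}
|\partial^jg|\lesssim x^{-j}(\eps/x)^{2/3}\qquad(x>0,\ j\le2).
\end{equation}
By construction, $B:=\sum m_tb_t^2$ equals $\rho$ on $[2K\eps,\ell]$. On $[0,2K\eps]$, \eqref{sums} gives $B\lesssim\sum m_t(x^2+s_t^2)\lesssim\eps$. On the outer region, $\|B\|_{L^2(-\ell',0)}\lesssim\sum m_ts_t^{5/2}\lesssim\eps^{3/2}$. Thus
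\begin{equation}\label{constr}
\frac1h\int_I(B-\rho)^2\lesssim\eps .
\end{equation}

We also need pointwise bounds. Put $d_t:=x_++s_t$ and
\[
(\omega_t,\mathsf e_t):=\begin{cases}\big(t+1/d_t,\ e^{-ctx}\big)&\text{if }x\ge0,\\
\big((1+|x|/s_t)/s_t,\ e^{-c|x|/s_t}\big)&\text{if }x<0.\end{cases}
\]
We claim that
\begin{equation}\label{point}
b_t\lesssim d_t\mathsf e_t,\qquad|\partial^j(b_t^2)|\lesssim\omega_t^jb_t^2\quad(j=1,2),
\end{equation}
and that the same holds for $\tilde b_t$. There are three regions.
\begin{itemize}
\item On $[0,c_1/t]$ we have $\tilde b_t\asymp d_t$, $|\partial\tilde b_t|\lesssim1$ and $|\partial^2\tilde b_t|\lesssim t\lesssim1/d_t$. Also $|\partial^j(g\phi_t^2)|\lesssim x^{2-j}\le d_t^{2-j}$.
\item On $[c_1/t,\ell]$ we have $\tilde b_t=\phi_t$, and \eqref{point} follows from \eqref{decay} and \eqref{g}.
\item For $x<0$ we use $0<\Ai(y)\lesssim e^{-y}$, $|\Ai'(y)|\lesssim(1+y)\Ai(y)$ and $\Ai''(y)=y\Ai(y)$, valid for $y\ge0$.
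\end{itemize}

\noindent\emph{Step 2: energy of the profiles.} On $[0,\ell]$ write $b_t=\phi_t+\psi_t$, so that
\[
\psi_t=s_t\chi(tx)-\frac{g\phi_t^2}{b_t+\tilde b_t},\qquad\psi_t(0)=s_t .
\]
The last fraction vanishes for $x\le K\eps$. By \eqref{decay}, \eqref{g} and \eqref{point}, its $j$-th derivative is bounded by $C(\eps/x)^{2/3}x^{1-j}e^{-ctx}$ for $j=0,1$. Hence $q_t(\psi_t)\lesssim s_t^2+\eps/t$. Using \eqref{sums} and \eqref{elem}, we get
\begin{equation}\label{psi}
\sum m_t\big(q_t(\psi_t)+\psi_t(\ell)^2\big)\lesssim\eps|\log h| .
\end{equation}
By \eqref{weak},
\[
q_t(b_t)=\lambda(\phi_t^2+2\phi_t\psi_t)-\frac{2s_t}t+q_t(\psi_t).
\]
On $[2K\eps,\ell]$, the function $\sum m_t(\phi_t^2+2\phi_t\psi_t)$ equals $\rho-\sum m_t\psi_t^2$. On $[0,2K\eps]$, its modulus is at most $C\sum m_t(x^2+xs_t)\lesssim x$. Since $0\le\lambda^\circ\lesssim1/x$, its integral against $\lambda$ is at most $\lambda(\rho)+C\eps|\log h|$; the atom is controlled by \eqref{psi}.

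In the outer region, \eqref{out} and \eqref{Theta} give
\[
\qo_t(b_t)\le\frac{s_t}t(1+Cs_t)+Cts_t^3\le\frac{s_t}t+Cs_t^2 .
\]
Adding these estimates, we obtain
\begin{equation}\label{profiles}
\sum m_t(q_t+\qo_t)(b_t)\le\lambda(\rho)-\sum m_t\frac{s_t}t+C\eps|\log h|
=\frac{\sigma-h^{1/3}\K(\mu)}{\pi\alpha}+o(h^{1/3}).
\end{equation}

\noindent\emph{Step 3: the out-of-plane displacement.} Let $\mathcal S\subset\T_h$ be a maximal subset such that $|\log(\tau/\tau')|\ge h^{1/6}$ for distinct $\tau,\tau'\in\mathcal S$. Then $\#\mathcal S\lesssim h^{-1/6}|\log h|$. For $t\in\T_h$, let $\hat t\in\mathcal S$ be a nearest point on the logarithmic scale. Since $\T$ is discrete, each fixed $t$ with $m_t>0$ belongs to $\mathcal S$ for small $h$, and no other point is assigned to it.

For $\tau\in\mathcal S$ put
\[
n_\tau:=\lceil\sqrt\tau/\eps\rceil,\qquad\bar m_\tau:=\sum_{\hat t=\tau}m_t,\qquad
\beta_\tau:=\Big(\sum_{\hat t=\tau}m_tb_t^2\Big)^{1/2}.
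\]
For $\tau\ne\tau'$ we have $|n_\tau-n_{\tau'}|\asymp|\sqrt\tau-\sqrt{\tau'}|/\eps\gtrsim h^{-1/3}$. Choose $\vartheta_\tau$ with $\cos^2\vartheta_\tau=m_\tau^+/m_\tau$, and define
\[
\xi^h:=\sqrt2\sum_{\tau\in\mathcal S}\frac{\beta_\tau}{n_\tau}\sin(n_\tau\theta+\vartheta_\tau).
\]
Then $\fint(\partial_\theta\xi^h)^2=B$ and $\fint\partial_r\xi^h\,\partial_\theta\xi^h=0$.

The second bound in \eqref{point} is linear in $b_t^2$, and $\omega_t\asymp\omega_{\hat t}$. It therefore passes to $\beta_\tau^2$. After decreasing $c$, we get
\begin{equation}\label{beta}
|\partial^j\beta_\tau|\lesssim\sqrt{\bar m_\tau}\,d_\tau^{1-j}\mathsf e_\tau\qquad(j\le2).
\end{equation}
In particular $\int_I(\beta_\tau^2+\dot\beta_\tau^2)\lesssim\bar m_\tau$ and $\int_I\ddot\beta_\tau^2\lesssim\bar m_\tau/\eps$. Since $n_\tau^{-2}\lesssim h$, \eqref{bend} and \eqref{sums} give $\mathcal B\lesssim\eps$.

We now estimate the cost of changing the frequencies. Let $t':=hn_{\hat t}^2$ and $\eta_t:=\log(t'/t)$. Then $|\eta_t|\le2h^{1/6}$, and $\eta_t=O(\eps)$ for each fixed $t$. We have
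\[
q_{t'}(b_t)=\cosh\eta_t\;q_t(b_t)+\sinh\eta_t\int_0^\ell\Big(t\gamma^2b_t^2-\frac{\dot b_t^2}t\Big).
\]
By \eqref{weak}, the last integral vanishes if $b_t$ is replaced by $\phi_t$. Its modulus is thus at most $2\sqrt{q_t(\phi_t)q_t(\psi_t)}+q_t(\psi_t)$. Hence
\[
q_{t'}(b_t)\le q_t(b_t)+C\eta_t^2q_t(\phi_t)+Cq_t(\psi_t).
\]
Since $\sum_{t\in\T}m_tq_t(\phi_t)=\lambda(\rho)<\infty$, dominated convergence gives $\sum m_t\eta_t^2q_t(\phi_t)=o(h^{1/3})$. Also $\qo_{t'}\le e^{|\eta_t|}\qo_t$ and $\sum m_t\qo_t(b_t)\lesssim h^{1/3}$. Combining these facts with \eqref{elem}, \eqref{psi} and \eqref{profiles}, we find
\begin{equation}\label{rounded}
\sum_{\tau\in\mathcal S}(q_{hn_\tau^2}+\qo_{hn_\tau^2})(\beta_\tau)\le\frac{\sigma-h^{1/3}\K(\mu)}{\pi\alpha}+o(h^{1/3}).
\end{equation}

\noindent\emph{Step 4: the in-plane displacement.} Let $\partial_\theta^{-1}f$ denote the mean-zero primitive of $f-\fint f$. Writing $\xi=\xi^h$, set
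\[
u_\theta:=-\frac1{2r}\partial_\theta^{-1}\big((\partial_\theta\xi)^2\big),\qquad u_r:=u^\star+v,
\]
\[
v:=\frac{r^2}2\partial_r\Big(r^{-2}\partial_\theta^{-2}\big((\partial_\theta\xi)^2\big)\Big)-\partial_\theta^{-1}(\partial_r\xi\,\partial_\theta\xi).
\]
These functions are trigonometric polynomials in $\theta$ with Lipschitz coefficients, so $u^h$ is admissible. Since $\partial_r\xi\,\partial_\theta\xi$ has mean zero, $\partial_\theta v=-(r\partial_ru_\theta-u_\theta+\partial_r\xi\,\partial_\theta\xi)$. Thus
\begin{equation}\label{strain}
G_{r\theta}=0,\qquad G_{\theta\theta}=\frac vr+\frac{B-\rho}{2r^2},\qquad G_{rr}=\partial_rv+\frac12(\partial_r\xi)^2 .
\end{equation}
The product of two modes has the frequencies $n_\tau\pm n_{\tau'}$, and $\partial_\theta^{-1}$ discards the frequency zero. Using $\frac1{n|n-n'|}\le\frac1{(n-n')^2}+\frac2{nn'}$, we obtain
\begin{equation}\label{pairs}
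|v|+|\partial_rv|+(\partial_r\xi)^2\lesssim\sum_{\tau,\tau'\in\mathcal S}\Big(\frac1{n_\tau n_{\tau'}}+\frac{\mathbf 1_{\tau\ne\tau'}}{(n_\tau-n_{\tau'})^2}\Big)P_{\tau\tau'},
\end{equation}
where, by \eqref{beta},
\[
P_{\tau\tau'}:=\sum_{i+j\le2}|\partial^i\beta_\tau||\partial^j\beta_{\tau'}|
\lesssim\sqrt{\bar m_\tau\bar m_{\tau'}}\Big(\frac{d_\tau}{d_{\tau'}}+\frac{d_{\tau'}}{d_\tau}\Big)\mathsf e_\tau\mathsf e_{\tau'} .
\]
We have $d_\tau/d_{\tau'}\le1+s_\tau/d_{\tau'}$ and $s_\tau\|1/d_{\tau'}\|_{L^2(0,\ell)}+s_\tau\|\mathsf e_{\tau'}/d_{\tau'}\|_{L^2(-\ell',0)}\lesssim h^{1/3}\eps^{-1/2}\le1$. Hence, for all pairs,
\[
\|P_{\tau\tau'}\|_{L^2(I)}\lesssim\sqrt{\bar m_\tau\bar m_{\tau'}} .
\]
Write $\tau\sim\tau'$ if $\tau\ne\tau'$ and $\frac14\le\tau/\tau'\le4$. For such pairs $d_\tau\asymp d_{\tau'}$, and so
\[
\|P_{\tau\tau'}\|_{L^2(I)}\lesssim\tau^{-1/2}\sqrt{\bar m_\tau\bar m_{\tau'}} .
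\]
For all other pairs with $\tau\ne\tau'$ we have $(n_\tau-n_{\tau'})^2\gtrsim n_\tau n_{\tau'}$. Therefore the $L^2(I)$-norm of the right-hand side of \eqref{pairs} is at most a constant times
\begin{equation}\label{two}
\begin{gathered}
h\Big(\sum_{\tau\in\mathcal S}\sqrt{\frac{\bar m_\tau}\tau}\Big)^2+h^{2/3}\sum_{t\in\T_h}\frac{m_t}{t^{3/2}}\,\Xi_{\hat t},\\
\Xi_\tau:=\sum_{\tau'\in\mathcal S,\ \tau'\sim\tau}\frac{h^{1/3}}{\log^2(\tau/\tau')} .
\end{gathered}
\end{equation}
Here we used $2\sqrt{\bar m_\tau\bar m_{\tau'}}\le\bar m_\tau+\bar m_{\tau'}$ for the pairs $\tau\sim\tau'$.

By the Cauchy--Schwarz inequality and \eqref{sums}, the first term in \eqref{two} is at most $Ch\,\#\mathcal S\,|\log h|\lesssim h^{5/6}|\log h|^2$. For the second term, the separation of $\mathcal S$ gives $\Xi_\tau\le C$. For each fixed $t$ we have $\Xi_{\hat t}\to0$, because $\T\cap[t/4,4t]$ is finite. Since $\sum_{t\in\T}m_tt^{-3/2}<\infty$, the second term is $o(h^{2/3})$ by dominated convergence. With \eqref{constr} and \eqref{strain}, we conclude that
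\begin{equation}\label{membrane}
\frac1h\int_Ir\fint|G|^2\di x=o(h^{1/3}).
\end{equation}

\noindent\emph{Step 5: conclusion.} Inserting \eqref{rounded}, \eqref{membrane} and $\mathcal B\lesssim\eps$ into \eqref{fourier} proves the energy bound.

For each fixed $t$ with $m_t>0$, we have $b_t\to\phi_t$ in $L^2(I)$ and $hn_t^2\to t$. Every bounded range of frequencies contains only finitely many such $t$. By the choice of the phases, $\mu^h(\xi^h)$ converges weakly-$*$ to $\mu$. The $x$-derivatives of these measures have bounded total variation, by the energy bound. Hence they converge to $\mu_{,x}$.
\end{proof}

\section{Existence and structure of minimizers of $\F_\infty$}\label{sec:min}

\begin{proof}[Proof of Theorem \ref{thm:min} and Proposition \ref{prop:mult}]
We first obtain $\lambda$ as a measure, from problems with finitely many frequencies. Its regularity is proved once the profiles are known to decay.

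\medskip\noindent\emph{Step 1: finitely many frequencies.} For large $j$ let $S_j:=\{2^{i/j}:i\in\mathbb Z,\ |i|\le j^2\}$ and $x_j:=\ell/j$. By the direct method, there is a family $(b_t)_{t\in S_j}\subset\HH$ which minimizes $\sum q_t(b_t)$ under the constraint
\[
B:=\sum b_t^2=\rho\qquad\text{on }[x_j,\ell].
\]
For $f\in H^1(0,\ell)$, let $\hat f$ be the continuous function which equals $f/\rho$ on $[x_j,\ell]$ and is constant on $[0,x_j]$. Define
\[
\lambda_j(f):=\sum q_t(b_t,b_t\hat f).
\]

Let $\tau\in S_j$, $\phi\in\HH$ and $f=\phi^2$. For small $\eta>0$, multiply every $b_t^2$ by $1-\eta\hat f$, and then add $\eta\phi^2$ to the square with index $\tau$. This preserves the constraint. By minimality and \eqref{elem}, the first order in $\eta$ gives
\begin{equation}\label{posj}
\lambda_j(\phi^2)\le q_\tau(\phi)\qquad(\tau\in S_j,\ \phi\in\HH).
\end{equation}
On the other hand, $\sum\lambda_j(b_t^2)=\lambda_j(\rho)=\sum q_t(b_t)$. So each $b_t$ realizes equality in \eqref{posj}, and
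\begin{equation}\label{ELj}
q_t(b_t,\phi)=\lambda_j(b_t\phi)\qquad(\phi\in\HH).
\end{equation}
If $b_t\ne0$ and $2t\in S_j$, then $q_t(b_t)\le q_{2t}(b_t)$. This means $\int\dot b_t^2\le2t^2\int\gamma^2b_t^2$. By Poincar\'e's inequality, every $t$ with $b_t\neq0$ therefore satisfies $t\ge c$, with $c$ independent of $j$.

Put $P:=\sum tb_t^2\ge cB$ and $N:=\sum(\dot b_t^2+t^2\gamma^2b_t^2)$. Test \eqref{ELj} with $tb_t\zeta$, where $\zeta\in H^1(0,\ell)$, and sum over $t$:
\[
\lambda_j(P\zeta)=\int_0^\ell\Big(N\zeta+\frac12\dot B\dot\zeta\Big).
\]
On $(0,x_j)$ this gives $\ddot B=2N\ge0$, and there $B(0)=\dot B(0)=0$. Integrating by parts, we see that $\lambda_j$ is a measure on $[x_j,\ell]$, given by
\[
P\lambda_j=\Big(N-\frac{\ddot\rho}2\Big)\di x+\frac{\dot B(x_j^-)-\dot\rho(x_j)}2\,\delta_{x_j}+\frac{\dot\rho(\ell)}2\,\delta_\ell .
\]
The atom at $x_j$ is nonnegative, since $\dot B(x_j^-)\ge\rho(x_j)/x_j\ge\dot\rho(x_j)$ by convexity of $B$ and concavity of $\rho$. The atom of $\lambda_j$ at $\ell$ is bounded independently of $j$, since $P\ge c\rho$.

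On $(x_j,\ell)$, the Cauchy--Schwarz inequality gives $N\ge\dot\rho^2/(4\rho)+\gamma^2P^2/\rho$. By \eqref{in}, the density of $\lambda_j$ is therefore at least
\[
\frac{\gamma^2P^2+\frac14(\dot\rho^2-2\rho\ddot\rho)}{\rho P}\ge\frac\gamma\rho\sqrt{\dot\rho^2-2\rho\ddot\rho}\ge\frac cx .
\]

Finally, for $x\ge x_j/2$, apply \eqref{posj} with $\tau\in S_j\cap[1/x,2/x]$. As $\phi$ take the restriction to $[0,\ell]$ of a cut-off which equals $1$ on $[x,2x]$, vanishes outside $[x/2,3x]$, and has slope at most $2/x$. We obtain
\begin{equation}\label{dyadic}
|\lambda_j|\big([x,2x]\cap(0,\ell]\big)\le C .
\end{equation}
For $x<x_j/2$ this bound is trivial.

\medskip\noindent\emph{Step 2: duality.} A subsequence of $\lambda_j$ converges, locally weakly-$*$ on $(0,\ell]$, to a measure $\lambda$. The limit satisfies \eqref{dyadic}, and $\lambda\ge c\di x/x$ on $(0,\ell)$. Let $\Lambda:=\lambda(\{\ell\})$.

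By \eqref{dyadic}, $\lambda_j(f)\to\lambda(f)$ for every continuous $f$ with $|f|\lesssim x$. This includes $f=\rho$ and $f=\phi^2$ with $\phi\in\HH$. Hence \eqref{posj} yields the inequality in \eqref{dual} for all $t>0$.

On $[0,x_j]$ we have $B\le\rho(x_j)$. Thus Lemma \ref{lem:basic}$(i)$ applies to $\sum b_t^2\mathcal L^1\times\delta_{\sqrt t}$. It gives $\mu\in\M_\infty$ with $\F_\infty(\mu)\le\pi\alpha\lambda(\rho)<\infty$. Conversely, by Lemma \ref{lem:basic}$(ii)$, every $\mu\in\M_\infty$ of finite energy satisfies
\begin{equation}\label{gapid}
\frac{\F_\infty(\mu)}{\pi\alpha}-\lambda(\rho)=\int\big(q_{k^2}(b_k)-\lambda(b_k^2)\big)\di\nu\ge0 .
\end{equation}
So the minimum is attained, and $\sigma=\pi\alpha\lambda(\rho)$.

\medskip\noindent\emph{Step 3: a strict inequality away from the origin.} We show that there are $\eta,K>0$ such that, for all $t>0$ and $\phi\in\HH$,
\begin{equation}\label{strict}
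\lambda(\phi^2)\le(1-\eta)q_t(\phi)\qquad\text{if }\phi=0\text{ on }\{x\le K/t\}.
\end{equation}
For $y\in(0,\ell]$ and $\tau>0$, let $g(x):=\exp(-\tau|z(x)-z(y)|)$, where $z(x):=\int_0^x\gamma$. Then
\[
q_\tau(g)=\int\gamma\,2\tau e^{-2\tau|z-z(y)|}\di z .
\]
If $y=\ell$, this is at most $\gamma(\ell)$, since $\gamma$ is increasing. For every $y$ it is at most $2\gamma(y)+C\tau^{-2}$. To see this, extend $\gamma$ to a positive function of $z\in\R$ with bounded second derivative, and use the symmetry of the kernel.

Take first $y=\ell$, and test the inequality in \eqref{dual} with $g-g(0)$. The lower bound on $\lambda$ gives $\Lambda-Ce^{-c\tau}+c/\tau\le\gamma(\ell)$ for large $\tau$. Hence $\Lambda<\gamma(\ell)$, and we can fix $d>0$ with
\begin{equation}\label{mass1}
\Lambda_++\lambda([\ell-2d,\ell))<\gamma(\ell-2d).
\end{equation}

Now let $y\le\ell-d$ and $\tau=M/y$, with $M$ large. Test with
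\[
\phi=\big(g-\max\{g(0),g(\ell)\}\big)_+ .
\]
The subtracted constant is at most $e^{-cM}$, and $\phi(\ell)=0$. On $J_y:=[(1-M^{-3})y,(1+M^{-3})y]$ we have $\phi\ge1-CM^{-2}$. On an adjacent interval of length $cy/M$ we have $\phi\ge\frac12$. Therefore
\[
(1-CM^{-2})\lambda(J_y)+\frac cM\le2\gamma(y)+CM^{-2}.
\]
Fixing $M$ large, we obtain, uniformly in $y\le\ell-d$,
\begin{equation}\label{mass2}
\lambda(J_y)\le2\min_{J_y}\gamma-\frac cM .
\end{equation}

By \eqref{elem}, $q_t(\psi)\ge2\min_{J_y}\gamma\,\sup\psi^2$ if $\psi\in\HH$ is supported in $J_y$. Likewise $q_t(\psi)\ge\gamma(\ell-2d)\sup\psi^2$ if $\psi$ is supported in $[\ell-2d,\ell]$. In both cases, \eqref{mass1} and \eqref{mass2} give $\lambda(\psi^2)\le(1-2\eta)q_t(\psi)$, with a fixed $\eta>0$.

Take a partition of unity $\sum\chi_i^2=1$ on $(0,\ell]$ which is uniform in $\log x$. Choose it so fine that each $\chi_i$ is supported in one of these intervals. Then $\sum\dot\chi_i^2\le C/x^2$. For $\phi$ as in \eqref{strict},
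\[
\begin{split}
\lambda(\phi^2)&\le(1-2\eta)\sum_iq_t(\chi_i\phi)
=(1-2\eta)\Big(q_t(\phi)+\frac1t\int\sum_i\dot\chi_i^2\phi^2\Big)\\
&\le(1-2\eta)\Big(1+\frac C{K^2}\Big)q_t(\phi).
\end{split}
\]
This proves \eqref{strict} for large $K$.

\medskip\noindent\emph{Step 4: the frequencies and their profiles.} For $t\in\mathbb C$ consider the Volterra equation
\[
\phi_t(x)=x+\int_{(0,x)}(x-y)\phi_t(y)\big(t^2\gamma^2\di y-t\di\lambda(y)\big).
\]
By \eqref{dyadic}, $\int_{(0,x)}y\di\lambda\lesssim x$. Picard iteration for $\phi_t/x$ thus gives a unique solution with $\phi_t/x$ bounded. It depends holomorphically on $t$, and
\begin{equation}\label{near0}
|\phi_t|\le xe^{C|t|x+C|t|^2x^2},\qquad|\dot\phi_t-1|\lesssim|t|x\quad\text{if }|t|x\le1 .
\end{equation}
The function
\[
\Delta(t):=\dot\phi_t(\ell^-)-t\Lambda\phi_t(\ell)
\]
is entire, and $\Delta(0)=1$. Let $\T$ be the set of its positive zeros. This set has no accumulation point in $[0,\infty)$. For $t\in\T$, an integration by parts gives the first identity in \eqref{weak}. In particular $q_t(\phi_t)=\lambda(\phi_t^2)$.

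Conversely, suppose that $\phi\in\HH\setminus\{0\}$ satisfies $q_t(\phi)=\lambda(\phi^2)$. By \eqref{dual} it solves the Euler--Lagrange equation
\begin{equation}\label{ode}
\ddot\phi=(t^2\gamma^2-t\lambda)\phi\quad\text{in }(0,\ell),\qquad\dot\phi(\ell^-)=t\Lambda\phi(\ell).
\end{equation}
Since $|\phi|\lesssim\sqrt x$, the right-hand side is a finite measure. So $\dot\phi$ is bounded and $\phi$ is a multiple of $\phi_t$. In particular $t\in\T$.

For $t\in\T$, this argument applies to $|\phi_t|$, and shows that $\phi_t\ge0$. At a zero of $\phi_t$ in $(0,\ell]$, the derivative would vanish as well, forcing $\phi_t\equiv0$. Hence $\phi_t>0$ on $(0,\ell]$. By \eqref{dual}, the function $\tau\mapsto q_\tau(\phi_t)$ is minimal at $\tau=t$. This gives the second identity in \eqref{weak}.

Formula \eqref{gapid} now shows that the minimizers are exactly the measures in $\M_\infty$ of the form \eqref{atomic}. In particular $\T\neq\emptyset$. The existence of $c_1$ follows from \eqref{near0}.

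\medskip\noindent\emph{Step 5: decay.} Let $t\in\T$ and $\chi:=(e^{a(tx-K)}-1)_+$, with $a>0$ small. Test the equation with $\chi^2\phi_t$ and use \eqref{strict}:
\[
\begin{split}
\eta\,q_t(\chi\phi_t)&\le q_t(\chi\phi_t)-\lambda(\chi^2\phi_t^2)=\frac1t\int\dot\chi^2\phi_t^2\\
&\le4a^2t\int\chi^2\phi_t^2+4a^2t\int_{\{\chi\le1\}}\phi_t^2 .
\end{split}
\]
If $8a^2\le\eta\gamma(0)^2$, the first term on the right can be absorbed. The second is at most $Ct^{-2}$, by \eqref{near0}. So $\chi\phi_t\lesssim1/t$ by \eqref{elem}. Together with \eqref{near0}, this gives $\phi_t\lesssim xe^{-ctx}$. Integrating \eqref{ode} backwards from $\ell$ and using \eqref{dyadic}, we also get $|\dot\phi_t|\lesssim e^{-ctx}$.

\medskip\noindent\emph{Step 6: the weights and the density of $\lambda$.} Let $(m_t)$ be the weights of a minimizer. For $T\ge t_1$, evaluate $\sum m_t\phi_t^2=\rho$ at $x=c_1/T$. There $\phi_t\ge x/2$ for all $t\le T$, and \eqref{weights} follows.

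By \eqref{weights} and Step 5, the frequencies $t<a/x$ contribute at most $Cax$ to $\rho(x)$. The frequencies $t>1/(ax)$ contribute at most $Cxe^{-c/a}$. For a small fixed $a$ we therefore have
\[
\sum_{a/x\le t\le1/(ax)}m_t\phi_t(x)^2\ge\frac{\rho(x)}2\qquad\text{for all }x\in(0,\ell].
\]
This shows that $\T$ is infinite and that the ratios $t_{j+1}/t_j$ are bounded. It also gives $P:=\sum tm_t\phi_t^2\gtrsim1$. On the other hand,
\[
N:=\sum m_t(\dot\phi_t^2+t^2\gamma^2\phi_t^2)\lesssim\sum m_te^{-ctx}\lesssim\frac1x .
\]
These series converge locally uniformly on $(0,\ell]$. Multiplying \eqref{ode} by $m_t\phi_t$ and summing, we obtain $P\lambda=(N-\ddot\rho/2)\di x$ on $(0,\ell)$. Thus $\lambda$ has a density $\lambda^\circ\lesssim1/x$ there. The bound on $\ddot\phi_t$ in \eqref{decay} follows from \eqref{ode}, and so $\phi_t\in W^{2,\infty}(0,\ell)$.

It remains to bound $w:=\dot\phi_t/\phi_t$. By \eqref{near0}, $|w|\lesssim1/x$ on $(0,c_1/t]$. Moreover $\dot w\le t^2\gamma^2-w^2$, so $w$ decreases wherever $|w|>t\gamma(\ell)$. This gives $w\lesssim t$ on $[c_1/t,\ell]$. If $w<-t\max\{\gamma(\ell),|\Lambda|\}$ at some point, the same would hold at $\ell$, contradicting $w(\ell)=t\Lambda$. This completes the proof of \eqref{decay}.

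\medskip\noindent\emph{Step 7: summability of the reciprocals.} Let $\operatorname{Re}t\ge0$ and $|t|>1/\ell$. Put $H:=|\dot\phi_t|^2+|t|^2\gamma^2|\phi_t|^2$. Using $t^2+|t|^2=2t\operatorname{Re}t$ and $\lambda^\circ\lesssim1/x$, the differential equation gives
\[
\dot H\le C\Big(\operatorname{Re}t+\frac1x\Big)H .
\]
By \eqref{near0}, $H(1/|t|)\le C$. Hence $(1+t)^{-C}e^{-Ct}\Delta(t)$ is bounded in the right half-plane for a suitable $C$. The positive zeros of a bounded holomorphic function on this half-plane, not identically zero, satisfy the Blaschke condition $\sum t/(1+t^2)<\infty$; see \cite[Theorem 15.23]{Ru}. Therefore $\sum_j1/t_j<\infty$.
\end{proof}

\end{document}
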